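\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\inter}[1]{\langle #1\rangle}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{On the existence and exact number of degenerate phase-shift\\
solutions in nonlocal dNLS and Klein-Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions localized on four consecutive sites in chains with equal
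first and third neighbor couplings of small strength $\eps$. For the cubic
discrete nonlinear Schr\"odinger (dNLS) equation it is known that no
vortex-like configuration can be continued from $\eps=0$. The same question for
the Klein-Gordon chain, of which the cubic dNLS is the normal form, was left
open.

For a general smooth dNLS nonlinearity we give a necessary and sufficient
condition for nonexistence. It shows that the cubic case is exceptional: unless
an explicit identity holds, there are exactly four vortex solutions. For the
quartic Klein-Gordon chain we prove that, at every amplitude, exactly four
vortex multibreathers exist at small coupling, contrary to what the normal form
suggests. When the frequency $\gamma$ is close to the linear one, we show that
they disappear at the sharp threshold $|\eps|\sim(\gamma^2-1)^2/12$.
\end{abstract}

\bigskip
KEYWORDS: discrete Non-Linear Schr\"odinger, Klein-Gordon chain, discrete
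vortex, multibreathers, degenerate bifurcation, Lyapunov-Schmidt decomposition.

\section{Introduction}

The discrete nonlinear Schr\"odinger (dNLS) and Klein-Gordon (KG) lattices are
the two basic models for the localization of energy in networks of oscillators.
Their localized periodic solutions are usually built by continuation from the
anti-continuum limit~\cite{MA94}, in which a few uncoupled sites oscillate with
a common frequency and arbitrary phases. The coupling selects the phases: they
must be critical points of the averaged interaction, and nondegenerate critical
points can be continued~\cite{Aub97,AMS01,Kap01}.

In chains with nearest neighbor coupling, the phase differences selected
between consecutive sites are $0$ and $\pi$~\cite{Kou13}. Other values give the
so-called phase-shift solutions. These occur as vortices in planar
lattices~\cite{PKF05}, and in chains with interactions of longer
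range~\cite{Kev09,KKCR13}. A difficult case arises when four excited sites form
a cycle with equal bonds. The critical points then fill three circles, and the
Hessian vanishes entirely at the two symmetric vortices where the circles cross.

Penati, Sansottera, Paleari, Koukouloyannis and Kevrekidis~\cite{PSPKK18}
studied this degeneracy in the cubic dNLS chain with equal first and third
neighbor couplings. They proved that only the phase differences $0$ and $\pi$
survive. Their motivation was the KG chain with the same couplings, to which
they planned to transfer the analysis. In~\cite{PKSKP19} such a transfer was
achieved, at small amplitude, for the less degenerate zigzag chain. The same
work explains that the method fails for first and third neighbor couplings, and
leaves that case open. Normal form algorithms for degenerate periodic orbits
were developed in~\cite{PSD18,SDPP20} and applied to several cubic dNLS models
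in~\cite{DSPP22}. To our knowledge the KG question has remained open even at
small amplitude, and the role of the nonlinearity in the theorem
of~\cite{PSPKK18} has not been examined.

Here we settle both points. The nonexistence theorem rests on a cancellation
between the response of one site at rest and that of two excited sites. The
cancellation is exact for the cubic dNLS, and whenever it fails in a dNLS chain
each symmetric vortex gives rise to two solutions. In the KG chain a maximum
principle shows that it fails at every amplitude. The vortices therefore exist
there, although they are absent from the normal form.

The paper is organized as follows. Section~\ref{s:setup} contains the models
and the statements. In Section~\ref{s:pert} we reduce both models to a function
of three phase differences and expand it. In Section~\ref{s:proof} we count its
critical points and prove the theorems. Section~\ref{s:concl} collects some
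comments and open questions.

\section{Theoretical Setup and Principal Results}
\label{s:setup}

Let $(\Delta_l\psi)_j=\psi_{j+l}-2\psi_j+\psi_{j-l}$ and $S=\{1,2,3,4\}$. The
first model is
\[
 i\dot\psi_j=\psi_j-\frac\eps2\bigl[(\Delta_1+\Delta_3)\psi\bigr]_j
 +g(|\psi_j|^2)\psi_j\ ,
\]
with $g$ real, smooth on $[0,\infty)$, and $g(0)=0$. The model
of~\cite{PSPKK18} is $g(I)=\frac34I$. Standing waves
$\psi_j=e^{-i(1+\omega)t}\phi_j$ solve
\begin{equation}\label{e.dnls}
 \omega\phi_j=-\frac\eps2\bigl[(\Delta_1+\Delta_3)\phi\bigr]_j
 +g(|\phi_j|^2)\phi_j\ ,\qquad \phi\in\ell^2(\ZZ;\CC)\ .
\end{equation}
We fix $R>0$ with $\omega=g(R^2)\ne0$ and $g'(R^2)\neq0$. For $\eps=0$ there is
a four-dimensional torus of solutions, with $\phi_j=Re^{i\theta_j}$ on $S$ and
$\phi_j=0$ elsewhere. For a solution near this torus we set
$\theta_j=\arg\phi_j$ and define the phase shifts
\[
 \vphi=(\vphi_1,\vphi_2,\vphi_3)\in\TT^3\ ,\qquad \vphi_j=\theta_{j+1}-\theta_j\ .
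\]
A solution is \emph{standard} if $\vphi\in\{0,\pi\}^3$, and a
\emph{phase-shift solution} otherwise. The points
$\pm(\frac\pi2,\frac\pi2,\frac\pi2)$ are the \emph{symmetric vortices}.
Solutions are always counted up to time translation, which for \eqref{e.dnls}
is multiplication by a constant phase.

The outcome is governed by the two numbers
\begin{equation}\label{e.delta}
 \delta=\frac{g(R^2)}{R^2g'(R^2)}-1\ ,\qquad
 \zeta_0=-\frac{8R^2g''(R^2)}{g'(R^2)}\ .
\end{equation}

\begin{theorem}\label{t.dnls}
There is a neighborhood of the torus in which, for all small $\eps\neq0$,
equation \eqref{e.dnls} has exactly eight standard solutions, and the following
phase-shift solutions.
\begin{enumerate}
\item[(i)] If $\delta\ne0$ there are exactly four. They are smooth in $\eps$ and
have phase shifts $\pm(\vphi_1,\vphi_2,\vphi_3)$ and
$\pm(\vphi_3,\vphi_2,\vphi_1)$, where
\[
 \vphi_{1,3}=\frac\pi2-\frac{2\delta^2\pm\sqrt{1+8\delta^2}}{4\omega\delta}\,\eps
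 +O(\eps^2)\ ,\qquad
 \vphi_2=\frac\pi2+\frac{1+2\delta^2}{4\omega\delta}\,\eps+O(\eps^2)\ .
\]
\item[(ii)] If $\delta=0$ and $|\zeta_0|>1$ there are exactly four. As
$\eps\to0$ their phase shifts tend to $\pm(\vartheta,\vartheta,\pi-\vartheta)$
and $\pm(\pi-\vartheta,\vartheta,\vartheta)$, where $\cos\vartheta=1/\zeta_0$.
\item[(iii)] If $\delta=0$ and $|\zeta_0|<1$ there are none.
\item[(iv)] If $\delta=0$ and $|\zeta_0|=1$ there are none or four, and their
phase shifts approach $\{0,\pi\}^3$ as $\eps\to0$.
\end{enumerate}
Hence the standard configurations are the only ones that can be continued if
and only if $\delta=0$ and $|\zeta_0|\le1$.
\end{theorem}

Theorem 2.1 of~\cite{PSPKK18} is contained in the case $\delta=\zeta_0=0$. Note
that $\delta$ vanishes on an interval of amplitudes only if $g(I)$ is
proportional to $I$ there. Case (i) covers the saturable law $g=I/(1+I)$, for
which $\delta=R^2$, the powers $g=I^n$ with integer $n\ge2$, and every small
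nonzero quintic correction of the cubic model.

The second model is the KG chain that motivated~\cite{PSPKK18}, called
$\mathcal H_{101}$ in~\cite{PKSKP19}. After rescaling time, its solutions of
frequency $\gamma$ are the $2\pi$-periodic solutions of
\begin{equation}\label{e.kg}
 \gamma^2U_j''+U_j+U_j^3=\eps\bigl[(\Delta_1+\Delta_3)U\bigr]_j\ ,\qquad
 U\in\ell^2(\ZZ;H^2(\TT))\ .
\end{equation}
For each $\gamma>1$ the uncoupled oscillator has a unique even solution
$\bar U$ with minimal period $2\pi$ and $\bar U(0)>0$. Its amplitude runs over
$(0,\infty)$ as $\gamma$ runs over $(1,\infty)$. The unperturbed torus is given
by $U_j=\bar U(\cdot+\theta_j)$ on $S$ and $U_j=0$ elsewhere. Near the torus,
$\theta_j$ denotes the phase of the first harmonic of $U_j$.

\begin{theorem}\label{t.kg}
For every $\gamma>1$ there is a neighborhood of the torus in which, for all
small $\eps\ne0$, equation \eqref{e.kg} has exactly twelve solutions. Eight are
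standard. The other four are phase-shift solutions, smooth in $\eps$, and two
of them tend to each symmetric vortex as $\eps\to0$.
\end{theorem}

The cubic dNLS approximates \eqref{e.kg} when $|\eps|\ll\gamma^2-1\ll1$. The
last theorem describes this whole regime, and reconciles Theorem~\ref{t.kg}
with the nonexistence result of~\cite{PSPKK18}.

\begin{theorem}\label{t.thr}
Let $\varpi=\gamma^2-1$. There are $\varrho,\varpi_0,c_0>0$ and smooth functions
\[
 \eps_\pm(\varpi)=\pm\frac{\varpi^2}{12}+O(\varpi^3)
\]
such that the following holds for $0<\varpi<\varpi_0$ and
$0<|\eps|<c_0\varpi$. Within distance $\varrho\sqrt\varpi$ of the torus,
equation \eqref{e.kg} has exactly eight standard solutions. It has exactly four
phase-shift solutions there if $\eps_-<\eps<\eps_+$, and none otherwise.
\end{theorem}

No regularity in $\eps$, not even continuity, is assumed of the solutions being
counted.

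\section{A perturbative approach: the reduced action}
\label{s:pert}

We use a variational form of the Lyapunov-Schmidt method, in the spirit of the
effective action of~\cite{Aub97,AMS01}. To treat the two models together, we
identify $z\in\CC$ with the function $\mathrm{Re}(ze^{it})$, and we set
\[
 \inter{f,h}=\frac1\pi\int_0^{2\pi}fh\,dt\ ,\qquad T_\theta f=f(\cdot+\theta)\ .
\]
On $\CC$ the shift $T_\theta$ is multiplication by $e^{i\theta}$, and the
reversal $t\mapsto-t$ is conjugation. For sequences, $\inter{\cdot,\cdot}$
includes the sum over the sites. We call $f$ \emph{antiperiodic} if
$T_\pi f=-f$.

In Section~\ref{s:proof} both models are rescaled to the form
\begin{equation}\label{e.abs}
 N(\phi_j)=\eta\,(A\phi)_j\ ,\qquad
 (A\phi)_j=\phi_{j-3}+\phi_{j-1}+\phi_{j+1}+\phi_{j+3}\ ,
\end{equation}
with $\eta$ small. Here $N:\CC\to\CC$, or $N:H^2(\TT)\to L^2(\TT)$, depends
smoothly on a real parameter $\lambda$ close to some $\lambda_0$, and has the
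following properties.
\begin{enumerate}
\item[(N1)] $N$ is the gradient of a smooth even functional $V$, invariant
under shifts and reversal.
\item[(N2)] $N$ has a smooth, even, antiperiodic zero $u$, depending smoothly on
$\lambda$, with $\inter{u,\cos}>0$.
\item[(N3)] $N'(0)$ is invertible, and $N'(u)$ is Fredholm of index zero with
kernel spanned by $u'$.
\end{enumerate}
The unperturbed torus consists of the sequences $v(\theta)$ with
$v_j=T_{\theta_j}u$ on $S$ and $v_j=0$ elsewhere.

\subsection{Lyapunov-Schmidt decomposition}

Given $f$, consider the linear problem
\begin{equation}\label{e.border}
 N'(u)h-\mu\sin=f\ ,\qquad \inter{h,\sin}=0\ ,
\end{equation}
for $h$ and $\mu\in\RR$. If $f=0$, pairing with $u'$ gives $\mu=0$, because
$\inter{u',\sin}=-\inter{u,\cos}\neq0$. Then $h$ is a multiple of $u'$, and
hence zero. By (N3), problem \eqref{e.border} is uniquely solvable. We write
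\[
 h=Gf\ ,\qquad \Gamma=N'(0)^{-1}\ .
\]
Both operators are symmetric and commute with the reversal. Moreover $\Gamma$
commutes with all shifts, and $G$ commutes with $T_\pi$, since $N'(-u)=N'(u)$.
On even functions $G$ is the inverse of $N'(u)$.

Our range equation is the following system, with $\mu_j=0$ for $j\notin S$:
\begin{equation}\label{e.range}
 N(\phi_j)-\eta(A\phi)_j=\mu_jT_{\theta_j}\sin\quad(j\in\ZZ)\ ,\qquad
 \inter{\phi_j,T_{\theta_j}\sin}=0\quad(j\in S)\ .
\end{equation}
For $\eta=0$ it is solved by $(\phi,\mu)=(v(\theta),0)$. The linearization
there is block diagonal, and each block is either $N'(0)$ or a shift of
\eqref{e.border}. By the implicit function theorem and the compactness of
$\TT^4$, there is a locally unique smooth solution
$(\phi,\mu)(\theta,\eta,\lambda)$. We define the \emph{reduced action}
\begin{equation}\label{e.F}
 F(\theta,\eta,\lambda)=\frac12\int_0^1
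 \inter{\phi,A\phi}(\theta,r\eta,\lambda)\,dr\ .
\end{equation}

\begin{lemma}\label{l.red}
Fix a sufficiently small tubular neighborhood of the torus at
$\lambda=\lambda_0$. For $(\eta,\lambda)$ close to $(0,\lambda_0)$ and
$\eta\ne0$, the map $\theta\mapsto\phi(\theta,\eta,\lambda)$ is a bijection from
the critical points of $F$ onto the solutions of \eqref{e.abs} in this
neighborhood. The function $F$ depends on $\theta$ only through $\vphi$, and is
invariant under $\vphi\mapsto-\vphi$ and under
$\vphi_1\leftrightarrow\vphi_3$.
\end{lemma}

\begin{proof}
A solution near the torus satisfies \eqref{e.range} with $\mu=0$ and with
$\theta_j$ the phase of the first harmonic of $\phi_j$. So the solutions are the
$\phi(\theta,\eta,\lambda)$ for which $\mu=0$. Evaluate
$E=\sum_jV(\phi_j)-\frac\eta2\inter{\phi,A\phi}$, with $V(0)=0$, on the solution
of \eqref{e.range}. Differentiating $E$ and the constraints gives
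\[
 \partial_\eta E=-\tfrac12\inter{\phi,A\phi}\ ,\qquad
 \partial_{\theta_j}E=-\mu_j\inter{\phi_j,T_{\theta_j}\cos}\ .
\]
The first identity yields $E=4V(u)-\eta F$. In the second, the scalar product
is close to $\inter{u,\cos}>0$. Hence $\mu=0$ if and only if
$\nabla_\theta F=0$. The symmetries follow from uniqueness, using time shifts,
the reversal and the reflection $j\mapsto5-j$.
\end{proof}

Since $F$ is even, the eight points of $\{0,\pi\}^3$ are always critical. By
uniqueness the corresponding solutions are, up to a shift, even in time (real,
in the dNLS case). We now expand
\[
 F=F_0+\eta F_1+\eta^2F_2+O(\eta^3)\ ,
\]
where the remainder is $\eta^3$ times a smooth function. Put $G_j=\Gamma$ for
$j\notin S$ and $G_j=T_{\theta_j}GT_{-\theta_j}$ for $j\in S$. Inserting
$\phi=v+\eta\phi^{(1)}+\eta^2\phi^{(2)}+\dots$ in \eqref{e.range} gives
\[
 \phi^{(1)}_j=G_j(Av)_j\ ,\qquad
 \phi^{(2)}_j=G_j\Bigl((A\phi^{(1)})_j
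 -\tfrac12N''(v_j)[\phi^{(1)}_j,\phi^{(1)}_j]\Bigr)\ .
\]
From \eqref{e.F} and the symmetry of $G_j$ we obtain
\begin{equation}\label{e.F012}
\begin{gathered}
 F_0=\tfrac12\inter{v,Av}\ ,\qquad F_1=\tfrac12\inter{Av,\phi^{(1)}}\ ,\\
 F_2=\tfrac12\inter{\phi^{(1)},A\phi^{(1)}}
 -\tfrac16\sum_{j\in S}\inter{N''(v_j)[\phi^{(1)}_j,\phi^{(1)}_j],\phi^{(1)}_j}\ .
\end{gathered}
\end{equation}

The model will enter only through three functions of one variable. Let
$w_s=T_{\pi/2-s}u+T_{s-\pi/2}u$, which is even and antiperiodic in $t$, and set
\begin{equation}\label{e.cdq}
 c(s)=\tfrac12\inter{u,w_s}\ ,\quad
 d(s)=\tfrac12\inter{\Gamma u,\Gamma w_s}\ ,\quad
 q(s)=\tfrac12\inter{w_s,\QQ w_s}\ ,\qquad \QQ=\Gamma+2G\ .
\end{equation}
Since $w_{-s}=-w_s$ and $w_{\pi-s}=w_s$, the quotients
\[
 \hat c(s)=-\frac{c''(s)}{\sin s}\ ,\qquad \hat d(s)=\frac{d'(s)}{\cos s}\ ,\qquad
 \hat q(s)=\frac{q'(s)}{\sin s\cos s}
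\]
extend to smooth, even, $\pi$-periodic functions. We assume from now on that
\begin{equation}\label{e.H}
 \hat c>0\quad\text{and}\quad\hat d>0\quad\text{everywhere, for }\lambda=\lambda_0\ .
\end{equation}
This will be verified in each model.

\subsection{Zero order expansion and candidate solutions}

With $C(\vartheta)=\inter{u,T_\vartheta u}=c(\frac\pi2-\vartheta)$ we have
\[
 F_0=C(\vphi_1)+C(\vphi_2)+C(\vphi_3)+C(\vphi_1+\vphi_2+\vphi_3)\ .
\]
The function $C'$ is odd and symmetric about $\pi/2$. By \eqref{e.H} it is
strictly monotone on $[-\frac\pi2,\frac\pi2]$. Therefore $\nabla F_0=0$ is
equivalent to
\[
 \sin\vphi_1=\sin\vphi_2=\sin\vphi_3=-\sin(\vphi_1+\vphi_2+\vphi_3)\ .
\]
The solutions are those listed in~\cite{PSPKK18,PKSKP19}: the points $(0,0,0)$
and $(\pi,\pi,\pi)$, which are nondegenerate because $C''(0)=-C''(\pi)\ne0$, and
the three circles
\[
 (\vartheta,\vartheta,\pi-\vartheta)\ ,\qquad(\pi-\vartheta,\vartheta,\vartheta)\ ,
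 \qquad(\vartheta,\pi-\vartheta,\vartheta)\ ,
\]
which meet only at the symmetric vortices. We introduce coordinates
$p=(x,y,z)$ in which these circles are the three axes:
\begin{equation}\label{e.xyz}
\begin{gathered}
 (\theta_1,\theta_2,\theta_3,\theta_4)
 =\bigl(x+z-\tfrac\pi2,\ y,\ \tfrac\pi2-x+z,\ \pi-y\bigr)\ ,\\
 \vphi=\bigl(\tfrac\pi2-x+y-z,\ \tfrac\pi2-x-y+z,\ \tfrac\pi2+x-y-z\bigr)\ .
\end{gathered}
\end{equation}
The symmetry $\vphi_1\leftrightarrow\vphi_3$ becomes $x\leftrightarrow y$, and
\begin{equation}\label{e.F0}
 F_0=c(x-y+z)+c(x+y-z)+c(-x+y+z)-c(x+y+z)\ .
\end{equation}
This function is symmetric in $x,y,z$ and odd in each of them. Thus
$F_0=xyz\,W(p)$ with $W$ smooth. At the point of coordinate $s$ on any axis,
\begin{equation}\label{e.W}
 W=-\frac{4c''(s)}s=4\hat c(s)\,\frac{\sin s}s>0\qquad\text{for }|s|\le2\ .
\end{equation}

\subsection{First and second order expansions}

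\begin{lemma}\label{l.exp}
Up to an additive constant, $F_1=P(x,y,z)+P(y,x,z)$, where $P$ is even in each
variable, $P(0,y,z)=0$ and $P(x,0,0)=q(x)$. Moreover, $F_2=2d(s)$ at the point
of coordinate $s$ on any of the three axes.
\end{lemma}

\begin{proof}
\textbf{Order 1:} Let $a=v_1+v_3=T_zw_x$ and $b=v_2+v_4=T_{\pi/2}w_y$. The
sequence $Av$ vanishes outside the following sites:
\[
\begin{array}{l||ccc|cccc|ccc}
 j&-2&-1&0&1&2&3&4&5&6&7\\ \hline
 (Av)_j&v_1&v_2&a&b&a&b&a&b&v_3&v_4
\end{array}
\]
The sites $-2,-1,6,7$ contribute a constant to $F_1$. The sites $0,2,4$
contribute
\[
 P(x,y,z)=\tfrac12\inter{w_x,\Gamma w_x}
 +\tfrac12\sum_\pm\inter{T_{z\pm y}w_x,GT_{z\pm y}w_x}\ ,
\]
and likewise the sites $1,3,5$ contribute $P(y,x,z)$. By reversal,
$\inter{T_\vartheta w_x,GT_\vartheta w_x}$ is even in $\vartheta$. Together with
$w_{-x}=-w_x$, this gives the properties of $P$.

\textbf{Order 2:} Take $x=0$. Then $a=0$, $v_3=-v_1$ and $G_3=G_1$, so that
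\[
\begin{array}{l||ccc|cccc|ccc}
 j&-2&-1&0&1&2&3&4&5&6&7\\ \hline
 \rule{0pt}{2.8ex}\phi^{(1)}_j&\Gamma v_1&\Gamma v_2&0&G_1b&0&G_1b&0&\Gamma b&-\Gamma v_1&\Gamma v_4
\end{array}
\]
The cubic terms of the sites $1$ and $3$ in \eqref{e.F012} cancel, because
$N''$ is odd. The quadratic term is a sum over bonds, in which $(-2,1)$ cancels
$(3,6)$. Only the bonds $(-2,-1)$, $(5,6)$ and $(6,7)$ remain, and they give
\[
 F_2(0,y,z)=\inter{\Gamma v_1,\Gamma(v_2-b-v_4)}
 =-2\inter{\Gamma v_1,\Gamma v_4}=2d(y+z)\ .
\]
This covers the $y$ and $z$ axes. The $x$ axis follows by symmetry.
\end{proof}

\begin{remark}
In $\QQ=\Gamma+2G$ the first term comes from the site $0$ or $5$, which is at
rest, and the second from two excited sites. For the cubic dNLS they cancel and
$q\equiv0$. This explains why the first correction to the bifurcation equation
in~\cite{PSPKK18} vanishes on all three circles.
\end{remark}

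\section{Proof of the theorems via the kernel equation}
\label{s:proof}

\subsection{Existence and nonexistence}

We now solve the kernel equation $\nabla F=0$ on the whole of $\TT^3$. The
argument uses only the smoothness and the symmetries of $F$, together with
\eqref{e.H}, \eqref{e.F0} and Lemma~\ref{l.exp}. In particular $\lambda_0$ may be
an endpoint of the parameter interval. Put
\[
 \kappa=4\hat c(0)>0\ ,\qquad \sigma=2\hat d(0)>0\ ,\qquad \beta=\hat q(0)\ .
\]

\begin{proposition}\label{p.count}
Assume \eqref{e.H}, and let $(\eta,\lambda)$ be close to $(0,\lambda_0)$ with
$\eta\neq0$.
\begin{enumerate}
\item[(a)] Suppose that $\hat q$ has no zeros for $\lambda=\lambda_0$. Then $F$
has exactly four nonstandard critical points, and they are smooth in
$(\eta,\lambda)$. Up to $\vphi\mapsto-\vphi$ they are $p=\eta\xi+O(\eta^2)$,
where $\xi$ is one of the two solutions of
\begin{equation}\label{e.xi}
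 \xi_1\xi_2=-\sigma/\kappa\ ,\qquad \xi_1+\xi_2=-\sigma/\beta\ ,\qquad
 \xi_3=\beta/\kappa\ .
\end{equation}
\item[(b)] Suppose that $\hat q=4\delta(\lambda)\check q$, with $\delta$ and
$\check q$ smooth and $\check q$ even and $\pi$-periodic in $s$. Suppose also
that $\delta=0$ and $\check q\equiv\hat d\equiv1$ for $\lambda=\lambda_0$. Let
$\zeta=-2\delta(\lambda)/\eta$. There are smooth functions
$\zeta_\pm(\eta,\lambda)$, with $\zeta_\pm(0,\lambda_0)=\pm1$, such that $F$ has
no nonstandard critical point if $\zeta_-\le\zeta\le\zeta_+$, and exactly four
otherwise. Up to $\vphi\mapsto-\vphi$ and $x\leftrightarrow y$, these satisfy
$|x|<\pi/2$, $(y,z)=O(\eta)$, and $\zeta\sin x\to1$ as
$(\eta,\lambda)\to(0,\lambda_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every critical point of $F$ is close to a critical point of $F_0$. Near
$(0,0,0)$ and $(\pi,\pi,\pi)$, nondegeneracy leaves only the standard point.

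Near a circle, let $s$ be the coordinate along the corresponding axis and let
$\tau\in\RR^2$ be the other two. We use the maximum norm. The involution
$\vphi\mapsto-\vphi$ acts as $(s,\tau)\mapsto(\pm\pi-s,-\tau)$. It is therefore
enough to find the nonstandard critical points with $|s|\le\pi/2$ and $\tau$
small, and to double their number. Near the origin we choose the axis so that
$|\tau|\le|s|$. We distinguish the cube $|p|\le M|\eta|$ from the three regions
$M|\eta|<|s|\le\pi/2$. The large constant $M$ is fixed first, and the
neighborhood of $(0,\lambda_0)$ afterwards.

\medskip\noindent\textbf{The symmetric vortex.}
By \eqref{e.W} and Lemma~\ref{l.exp}, the function
$\eta^{-3}(F(\eta\xi)-F(0))$ extends smoothly to $\eta=0$, where it equals
\begin{equation}\label{e.cubic}
 \kappa\,\xi_1\xi_2\xi_3+\frac\beta2(\xi_1^2+\xi_2^2)+\sigma(\xi_1+\xi_2+\xi_3)\ .
\end{equation}
The critical points of this polynomial solve
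\[
 \kappa\xi_2\xi_3+\beta\xi_1=-\sigma\ ,\qquad
 \kappa\xi_1\xi_3+\beta\xi_2=-\sigma\ ,\qquad \kappa\xi_1\xi_2=-\sigma\ .
\]
The last equation gives $\xi_1\xi_2<0$, so $\xi_1\ne\xi_2$. Subtracting the
first two gives $\kappa\xi_3=\beta$, and then $\beta(\xi_1+\xi_2)=-\sigma$.

If $\beta=0$ there is no solution. Hence in case (b), by compactness, $F$ has no
critical point in the cube. If $\beta\ne0$ we obtain \eqref{e.xi}, which has two
real solutions because the prescribed product is negative. At both of them the
Hessian determinant is $-\beta\kappa^2(\xi_1-\xi_2)^2\ne0$. Hence in case (a),
for $M$ large, $F$ has exactly two critical points in the cube, of the stated
form.

\medskip\noindent\textbf{The three families: reduction to one equation.}
Let $M|\eta|\le|s|\le2$. All constants in this step are independent of $M$. The
$\tau$-gradient of $F_0+\eta F_1$ vanishes identically on the axis, so
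\[
 \nabla_\tau F(s,0)=O(\eta^2)\ ,\qquad
 D^2_\tau F=s\left[W(s,0)\begin{pmatrix}0&1\\1&0\end{pmatrix}
 +O\bigl(|\tau|+|\eta/s|\bigr)\right]\ .
\]
By \eqref{e.W}, for $M$ large the map
$\tau\mapsto\tau-[D^2_\tau F_0(s,0)]^{-1}\nabla_\tau F(s,\tau)$ is a contraction
of a small fixed ball. Thus $\nabla_\tau F=0$ has a unique solution $\tau(s)$ in
that ball, and $\tau(s)=O(\eta^2/|s|)$. Along it,
\[
 \partial_s\nabla_\tau F=O(\eta^2/|s|)\ ,\qquad \tau'=O(\eta^2/s^2)\ ,\qquad
 \partial_s^nF(s,\tau(s))-\partial_s^nF(s,0)=O(\eta^4/s^2)
\]
for $n=1,2$. By Lemma~\ref{l.exp} the remaining component of the gradient is
\[
 \partial_sF(s,\tau(s))=\iota\,\eta\,q'(s)+\eta^2\bigl(2d'(s)+r(s)\bigr)\ ,\qquad
 |r|+|sr'|=O\bigl(|\eta|+\eta^2/s^2\bigr)\ ,
\]
where $\iota=1$ for the $x$ and $y$ axes and $\iota=0$ for the $z$ axis.

By symmetry and uniqueness, $\tau$ and $r$ are odd about $\pm\pi/2$. In
particular $s=\pm\pi/2$ gives only the standard points. For $1\le|s|\le2$,
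$\tau$ is $\eta^2$ times a smooth function of $(s,\eta,\lambda)$, so $r$ is
$\eta$ times a smooth function. The same is then true of $\hat r=r/\cos s$,
which is even about $\pm\pi/2$. Writing $\DD=\tan s\,\frac d{ds}$, we conclude
that
\begin{equation}\label{e.rhat}
 |\hat r|+|\DD\hat r|=O\bigl(|\eta|+\eta^2/s^2\bigr)
 =O\bigl(|\eta|+M^{-2}\bigr)\qquad\text{for }M|\eta|\le|s|\le\pi/2\ .
\end{equation}
The nonstandard critical points outside the cube correspond exactly to the
solutions of
\begin{equation}\label{e.one}
 \iota\,\hat q(s)\sin s+\eta\bigl(2\hat d(s)+\hat r(s)\bigr)=0\ ,\qquad
 M|\eta|<|s|<\pi/2\ .
\end{equation}

\medskip\noindent\textbf{The three families: counting.}
For $\iota=0$ there is no solution when $M$ is large, by \eqref{e.H} and
\eqref{e.rhat}. Let $\iota=1$. In case (a) the first term of \eqref{e.one} has
modulus at least a fixed multiple of $M|\eta|$, while the second is $O(\eta)$.
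Again there is no solution for $M$ large, and (a) is proved.

In case (b), equation \eqref{e.one} reads
\[
 \zeta=\frac{\chi(s)}{\sin s}\ ,\qquad \chi=\frac{2\hat d+\hat r}{2\check q}\ .
\]
By \eqref{e.rhat} we may assume $|\chi-1|+|\DD\chi|\le\frac12$. The derivative
of $\chi/\sin s$ is $(\DD\chi-\chi)\cos s/\sin^2s$, which is negative. So
$\chi/\sin s$ is strictly decreasing on each of the two intervals in
\eqref{e.one}, and it has the sign of $s$. At $s=\pm M|\eta|$ its modulus is at
least $1/(2M|\eta|)$, which exceeds $|\zeta|$ as soon as $|\delta|<1/(4M)$. At
$s=\pm\pi/2$ it takes the values $\zeta_\pm:=\pm\chi(\pm\pi/2)$, which are smooth
in $(\eta,\lambda)$ and equal $\pm1$ at $(0,\lambda_0)$.

Hence there is exactly one solution if $\zeta\notin[\zeta_-,\zeta_+]$, and none
otherwise. The two axes and the involution turn it into four critical points.
Finally, at a solution $|\eta/\sin s|=2|\delta|/\chi\to0$, so that $\chi(s)\to1$
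by \eqref{e.rhat}.
\end{proof}

\subsection{The dNLS model: proof of Theorem~\ref{t.dnls}}

Since $\Delta_1+\Delta_3=A-4$, equation \eqref{e.dnls} is
$(g(|\phi_j|^2)-\lambda)\phi_j=\frac\eps2(A\phi)_j$ with $\lambda=\omega-2\eps$.
For $\lambda$ near $\lambda_0=\omega$, let $I(\lambda)$ be the root of
$g(I)=\lambda$ close to $R^2$. Rescaling $\phi$ by $\sqrt I$ gives \eqref{e.abs}
with
\[
 N(\phi)=\Bigl(\frac{g(I|\phi|^2)}\lambda-1\Bigr)\phi\ ,\qquad u=1\in\CC\ ,\qquad
 \eta=\frac\eps{2\lambda}\ .
\]
We have $N'(0)=-1$, while $N'(u)$ equals $2Ig'(I)/\lambda$ on the real axis and
$0$ on the imaginary axis. So (N1)--(N3) hold. Moreover $w_s=2\sin s$, and on the
real axis $\QQ$ is multiplication by
\[
 \delta(\lambda)=\frac{g(I)}{Ig'(I)}-1\ .
\]
Thus $c=d=\sin s$ and $q=2\delta(\lambda)\sin^2s$, that is,
$\hat c=\hat d=1$ and $\hat q=4\delta(\lambda)$.

If $\delta(\omega)\ne0$, Proposition~\ref{p.count}(a) applies with $\kappa=4$,
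$\sigma=2$, $\beta=4\delta$. It gives
$\xi_{1,2}=(-1\pm\sqrt{1+8\delta^2})/(4\delta)$ and $\xi_3=\delta$, and (i)
follows from \eqref{e.xyz}.

If $\delta(\omega)=0$, then $\omega=R^2g'(R^2)$ and
$\delta'(\omega)=-g''(R^2)/g'(R^2)^2$. Therefore
\[
 \zeta=-\frac{4\lambda\,\delta(\omega-2\eps)}\eps\ \longrightarrow\
 8\omega\delta'(\omega)=\zeta_0\qquad\text{as }\eps\to0\ ,
\]
and (ii)--(iv) follow from Proposition~\ref{p.count}(b). \qed

\subsection{The Klein-Gordon model: proof of Theorem~\ref{t.kg}}

With $\varpi=\gamma^2-1$, set
\begin{equation}\label{e.scale}
 \nu=\frac{\varpi-4\eps}{1+\varpi}\in(0,1)\ ,\qquad
 \eta=\frac\eps{\varpi-4\eps}\ ,\qquad U=\gamma\sqrt{4\nu/3}\;\phi\ .
\end{equation}
Then \eqref{e.kg} becomes \eqref{e.abs}, with parameter $\lambda=\nu$ and
\[
 N(\phi)=\nu^{-1}(\phi''+\phi)-\phi+\tfrac43\phi^3\ .
\]
We check the hypotheses of Proposition~\ref{p.count}(a) for every
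$\nu\in(0,1)$, using classical formulas for Jacobi
functions~\cite[Ch.~22]{DLMF}. The zero $u$ is a positive multiple of
$\cn(2Kt/\pi)$, whose parameter $m=k^2$ satisfies $(2K/\pi)^2(1-2m)=1-\nu$. In
particular $0<m<\frac12$. Define
\[
 \LL_l=\nu^{-1}(\partial_t^2+1)-1+\tfrac43\,l\,u^2\ ,\qquad l=0,1,3\ .
\]
Then $\LL_0=N'(0)$, $\LL_3=N'(u)$, $\LL_3u'=0$ and $\LL_lu=\frac43(l-1)u^3$.

\paragraph{Properties (N1)--(N3).}
Property (N1) is clear. The inverse of $\LL_0$ acts on the $n$-th harmonic as
$\Gamma_n=-\nu/(n^2-1+\nu)$. The Hill operator $\LL_3$ has a $\pi$-periodic
potential and the antiperiodic solution $u'$. If its kernel had dimension two,
its monodromy over $\pi$ would be minus the identity, and the kernel would
contain an even antiperiodic $h\neq0$. Such an $h$ vanishes at $\pi/2$. By Sturm
separation from $u'$, it vanishes nowhere else in $(0,\pi)$. So $hu$ has constant
sign, which contradicts $0=\inter{h,\LL_3u}=\frac83\inter{h,u^3}$. This proves
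(N3). The smooth dependence of $u$ on $\nu$ follows from the implicit function
theorem on even functions, and gives (N2).

\paragraph{The signs of $\hat c$ and $\hat d$.}
We have $u=\sum_{n\text{ odd}}a_n\cos nt$, with $a_n$ proportional to
$\mathfrak q^{n/2}/(1+\mathfrak q^n)$. Since $m<\frac12$, the nome satisfies
$\mathfrak q<e^{-\pi}<\frac1{20}$. From \eqref{e.cdq},
\begin{equation}\label{e.four}
 c(s)=\sum_{n\text{ odd}}(-1)^{\frac{n-1}2}a_n^2\sin ns\ ,\qquad
 d(s)=\sum_{n\text{ odd}}(-1)^{\frac{n-1}2}\Gamma_n^2a_n^2\sin ns\ .
\end{equation}
For odd $n$ we have $|\sin ns|\le n|\sin s|$, $|\cos ns|\le n|\cos s|$ and
$|\Gamma_n|\le|\Gamma_1|=1$. So both $\hat c$ and $\hat d$ are at least
$a_1^2-\sum_{n\ge3}n^3a_n^2$. Now
\[
 \sum_{n\ge3\text{ odd}}\frac{n^3a_n^2}{a_1^2}
 \le(1+\mathfrak q)^2\sum_{n\ge3\text{ odd}}n^3\mathfrak q^{n-1}
 \le\Bigl(\frac{21}{20}\Bigr)^2\frac{27}{400}\cdot\frac{80}{79}<\frac1{10}\ ,
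\]
because consecutive terms of the second series have ratio below $1/80$. This
proves \eqref{e.H}.

\paragraph{The sign of $\hat q$.}
This is the essential point, since the two terms of $\QQ$ nearly cancel. We use
the identity $\LL_3+2\LL_0=3\LL_1$, which on even functions gives
\begin{equation}\label{e.fact}
 \QQ=\LL_0^{-1}+2\LL_3^{-1}=3\,\LL_0^{-1}\LL_1\LL_3^{-1}\ .
\end{equation}

\begin{lemma}\label{l.sign}
Let $f_0,f_3$ be smooth, even and antiperiodic, with $(f_l/u^3)'>0$ on
$(0,\frac\pi2)$ for $l=0,3$. Then $\inter{f_0,\QQ f_3}<0$.
\end{lemma}

\begin{proof}
The functions $h_l=\LL_l^{-1}f_l$ are even and antiperiodic. They therefore
vanish at the zeros of $u$, which are simple, and so $\alpha_l=h_l/u$ is smooth.
The Wronskian $J_l=u^2\alpha_l'=uh_l'-u'h_l$ vanishes at $0$ and at $\pi/2$. For
any $\alpha$ we have
\begin{equation}\label{e.jac}
 \LL_l(u\alpha)=\frac{(u^2\alpha')'}{\nu u}+\tfrac43(l-1)u^3\alpha\ .
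\end{equation}
Dividing by $u^3$ and differentiating, we get on $(0,\frac\pi2)$
\begin{equation}\label{e.J}
 (u^{-4}J_l')'+\tfrac43\nu(l-1)u^{-2}J_l=\nu\,(f_l/u^3)'>0\ .
\end{equation}
We claim that $J_l<0$ on this interval.

For $l=0$, if the claim failed, $J_0$ would have a nonnegative interior maximum.
There the left side of \eqref{e.J} would be nonpositive, which is impossible.

For $l=3$, the Wronskian built from $-u'$,
\[
 J_*=u'^2-uu''=u'^2+(1-\nu)u^2+\tfrac43\nu u^4\ ,
\]
solves the homogeneous version of \eqref{e.J} and is positive on
$[0,\frac\pi2]$. Hence $\bigl(u^{-4}J_*^2(J_3/J_*)'\bigr)'>0$, and $J_3/J_*$ has
no interior local maximum. As it vanishes at both ends, it is negative inside.

Finally, by \eqref{e.fact}, \eqref{e.jac} and an integration by parts,
\[
 \inter{f_0,\QQ f_3}=3\inter{h_0,\LL_1h_3}
 =-\frac{12}{\pi\nu}\int_0^{\pi/2}\frac{J_0J_3}{u^2}\,dt<0\ .\qedhere
\]
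\end{proof}

For $0\le s\le\frac\pi2$, take $f_0=w_s/\sin s$ and $f_3=\partial_sw_s/\cos s$,
extended by continuity to the endpoints. Then $\hat q(s)=\inter{f_0,\QQ f_3}$.
Put $a=K(1-2s/\pi)$, $Z_0=\sn^2a$ and $Z=\sn^2(2Kt/\pi)$. The addition formula
for $\cn$ and its derivative in $a$ give
\[
 w_s=\frac{2\cn a}{1-mZ_0Z}\,u\ ,\qquad
 \partial_sw_s=\frac{4K}\pi\sn a\dn a\,\frac{1-m(2-Z_0)Z}{(1-mZ_0Z)^2}\,u\ .
\]
The factors $\cn a/\sin s$ and $\sn a\dn a/\cos s$ are positive on the closed
interval, and $u^2$ is proportional to $1-Z$. So $f_0/u^3$ and $f_3/u^3$ are
positive multiples of
\[
 \frac1{1-Z}\cdot\frac1{1-mZ_0Z}\qquad\text{and}\qquad
 \frac{1-m(2-Z_0)Z}{1-Z}\cdot\frac1{(1-mZ_0Z)^2}\ .
\]
Both have positive derivative in $Z\in(0,1)$, because $m(2-Z_0)\le2m<1$. Also
$Z'>0$ on $(0,\frac\pi2)$. Lemma~\ref{l.sign} shows that $\hat q<0$ everywhere.
Theorem~\ref{t.kg} now follows from Lemma~\ref{l.red} and
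Proposition~\ref{p.count}(a), with $\lambda_0=1-\gamma^{-2}$. \qed

\subsection{Small amplitudes: proof of Theorem~\ref{t.thr}}

\paragraph{The limit $\nu\to0$.}
Let $\Pi$ be the projector on the first harmonics, and let
$B=\Pi+\nu(1-\Pi)$. For $\nu>0$, applying $B$ to the first equation of
\eqref{e.range} gives the equivalent equation
\[
 \phi_j''+\phi_j+B\bigl(\tfrac43\phi_j^3-\phi_j-\eta(A\phi)_j\bigr)
 =\mu_jT_{\theta_j}\sin\ ,
\]
which is regular at $\nu=0$. For $\nu=\eta=0$ it is solved by $v(\theta)$ with
$u=\cos t$, and its linearization there is triangular. On the range of $1-\Pi$
the diagonal block is the invertible operator $\partial_t^2+1$. On the range of
$\Pi$ it is the linearization of \eqref{e.range} for the dNLS nonlinearity
$(|\phi|^2-1)\phi$, which is also invertible. In the same way, $B\LL_0$ and
$B\LL_3$ remain invertible on even functions at $\nu=0$.

Hence $u$, $\phi$, $\mu$ and $F$ extend smoothly to $\nu=0$, and so do $c$, $d$
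and $q$. Lemma~\ref{l.red} holds with $\lambda_0=0$ for all small $\nu>0$, and
\eqref{e.F0} and Lemma~\ref{l.exp} hold up to $\nu=0$ by continuity. By
\eqref{e.four}, $\hat c=\hat d=1$ at $\nu=0$.

\paragraph{Expansion of $q$.}
For $l=0,3$ write $\LL_l^{-1}w_s=b_lu+\tilde h_l$, with $b_l\in\RR$ and
$\Pi\tilde h_l=0$. Both terms stay bounded in $H^2$ as $\nu\to0$, and
\[
 (l-1)b_l\,\tfrac43u^3+\LL_l\tilde h_l=w_s\ .
\]
Here $\frac43u^3=\cos t+\frac13\cos3t+O(\nu)$ and $w_s=2\sin s\cos t+O(\nu)$.
Applying $1-\Pi$ shows that $\tilde h_l=O(\nu)$. Applying $\Pi$ then gives
$(l-1)b_l=2\sin s+O(\nu)$. Returning to $1-\Pi$, we find
\[
 \tilde h_l=\frac\nu{12}\sin s\cos3t+O(\nu^2)\ .
\]
Since $\LL_1u=0$, the factorization \eqref{e.fact} yields
\[
 q(s)=\tfrac32\inter{\tilde h_0,\LL_1\tilde h_3}
 =-\frac\nu{12}\sin^2s+O(\nu^2)\ .
\]
As $q$ is smooth in $(s,\nu)$, Proposition~\ref{p.count}(b) applies with
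$\delta(\nu)=-\nu/24$, and so with $\zeta=\nu/(12\eta)$.

\paragraph{The threshold.}
By \eqref{e.scale},
\[
 \eps=\frac{\varpi\eta}{1+4\eta}\ ,\qquad \nu=\frac\varpi{(1+\varpi)(1+4\eta)}\ .
\]
Thus $(\eta,\nu)$ is small when $\varpi$ and $\eps/\varpi$ are. In the variable
$\phi$, the neighborhood in the statement then lies between the tubes of radii
$\varrho/2$ and $\varrho$ around the limiting torus, so Lemma~\ref{l.red}
applies for $\varrho$ small. For $\pm\eta>0$, the condition
$\zeta\notin[\zeta_-,\zeta_+]$ reads
\[
 12\,\eta\,(1+4\eta)(1+\varpi)\,\zeta_\pm<\varpi\ .
\]
The left side is a smooth function of $(\eta,\varpi)$ of the form
$\pm12\eta\,(1+O(|\eta|+\varpi))$, and is strictly increasing in $|\eta|$. So the
condition holds exactly between two smooth thresholds
$\eta_\pm=\pm\varpi/12+O(\varpi^2)$. Since $\eps$ increases with $\eta$, the
theorem follows with $\eps_\pm=\varpi\eta_\pm/(1+4\eta_\pm)$. \qed

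\section{Discussion and Conclusions}
\label{s:concl}

Near a symmetric vortex, three consecutive orders of perturbation theory have
the same size, and together they form the polynomial \eqref{e.cubic}. This
polynomial has critical points exactly when its quadratic part is present. The
cubic dNLS suppresses that part, which accounts for the theorem
of~\cite{PSPKK18}. A generic dNLS nonlinearity restores it, and so do the higher
harmonics of the KG oscillator. The obstacle met in~\cite{PKSKP19} was therefore
not technical: the nonexistence statement is false for the KG chain.

The normal form does give the right count in most of its regime. In terms of the
amplitude $\rho=\bar U(0)$, for which $\varpi\sim\frac34\rho^2$, it fails only
for $|\eps|$ below a threshold asymptotic to $\frac3{64}\rho^4$. By
Proposition~\ref{p.count}(b), as $|\eps|$ grows to the threshold the four
vortices move along two of the asymmetric families, with
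$\cos\vphi_2\sim12\eps/\varpi^2$, and merge with standard solutions.

Some questions remain. We have not studied the linear stability of the new
solutions. In the borderline case (iv) of Theorem~\ref{t.dnls}, the exact count
requires further terms of $\zeta_\pm$. Finally, Proposition~\ref{p.count}
applies to any even on-site potential for which its hypotheses can be verified,
but our proof of the sign of $\hat q$ uses the quartic one. It would be
interesting to know whether $\hat q$ can change sign for soft potentials.

\end{document}
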